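# Completing the classification of semi-isogenous mixed surfaces with χ = 1 and K² > 0

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cancian and Frapporti classified the semi-isogenous mixed surfaces with $p_g=q$ and $K^2>0$, leaving open 66 numerical cases with $p_g=q=0$. We prove that none of these cases occurs. We also show that the hypothesis $K^2>0$ is superfluous for irregular surfaces with $p_g=q$. Finally, for every $\chi\ge1$ there are only finitely many families of semi-isogenous mixed surfaces with holomorphic Euler characteristic $\chi$, with no assumption on $K^2$ or on the Kodaira dimension.

## 1. Introduction

Let $C$ be a smooth complex projective curve. Let $G<\operatorname{Aut}(C)^2\rtimes\mathbb Z_2$ be a finite group containing elements that exchange the factors of $C\times C$, and put $H=G\cap\operatorname{Aut}(C)^2$. As usual, we assume that $H$ acts faithfully on each factor. If $H$ acts freely on $C\times C$, then $X=(C\times C)/G$ is smooth and is called a *semi-isogenous mixed surface*.

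### Previous results

Cancian and Frapporti [CF] (see also [Ca]) gave an algorithm that lists these surfaces once $p_g$, $q$ and $K^2$ are all prescribed. For $p_g=q$ and $K^2>0$ they obtained the following.

* For $q=1,2,3$ there are respectively 35, 9 and 1 families, and there are none for larger $q$.
* For $q=0$ there are $\mathbb P^2$ and 15 families, **provided that $|H|\le2000$ and $|H|\ne1024$**.

The proviso comes from the limits of the library of small groups. It leaves open 66 numerical cases with $1\le K^2\le7$ and group orders up to 63504 [CF, Table 4]. For $K^2=8$ the group $G$ acts freely, and the list was already known to be complete [BCG, F1].

Pignatelli [P] later described the Albanese maps of these surfaces, and Frapporti [F2] determined their minimal models. The main theorem of [F2] retains both the hypothesis $K^2>0$ and the restriction on $|H|$.

### New results

Let $X=(C\times C)/G$ be a semi-isogenous mixed surface.

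**Theorem 1.** *If $p_g(X)=q(X)=0$ and $K_X^2>0$, then $|H|\le2000$ and $|H|\ne1024$. Hence $X$ is $\mathbb P^2$ or belongs to one of the 15 families of [CF].*

**Theorem 2.** *If $p_g(X)=q(X)\ge1$, then $K_X^2\ge2$. Hence the 45 irregular families of [CF] contain every irregular semi-isogenous mixed surface with $\chi=1$, and all such surfaces are of general type.*

**Theorem 3.** *There is an absolute constant $c$ such that, whenever $\chi(\mathcal O_X)>0$,*
$$|G|\le c\,\chi(\mathcal O_X)\qquad\text{and}\qquad K_X^2\ge-c\,\chi(\mathcal O_X).$$
*For each $\chi\ge1$, the semi-isogenous mixed surfaces with $\chi(\mathcal O_X)=\chi$ form finitely many families. This finiteness fails for $\chi=0$.*

Theorem 1 also removes the order restriction from [F2]. The bound in Theorem 2 is attained in the tables of [CF].

Our arguments use no computer. Only the enumeration of the families in the sentences beginning "Hence" rests on the calculation in [CF]. We do not decide whether examples with $p_g=q=0$ and $K^2\le0$ exist. By Theorem 3 they form at most finitely many families.

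Excluding large groups by means of derived series and lists of groups goes back to [BCG]. Our main additional tool is the arithmetic of the conjugacy classes of involutions in $G\setminus H$.

## 2. Preliminaries

If $g(C)\le1$, then $X=\mathbb P^2$ with $|G|=2$, or $\chi(\mathcal O_X)=0$ [CF]. So assume $g=g(C)\ge2$.

Let $(q;m_1,\dots,m_r)$ be the signature of the action of $H$ on $C$, with elliptic generators $h_i$ of order $m_i$. Let $\mathcal I$ be the set of involutions in $G\setminus H$. Put
$$\Theta=2q-2+\sum_i\Big(1-\frac1{m_i}\Big),\qquad a=\frac2\Theta,\qquad N=|\mathcal I|,$$
and let $\chi=\chi(\mathcal O_X)$ and $n=\chi(\mathcal O_{(C\times C)/H})$. Hurwitz's formula and the formulas of [CF] give $q(X)=q$ and
$$|H|=a^2n,\qquad g-1=an,\qquad N=a(n-2\chi),\qquad K_X^2=10\chi-n.\tag{1}$$

Let $\Sigma$ be the set of nontrivial elements of $H$ with a fixed point on $C$. The freeness of $H$ on $C\times C$ means that
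$$\Sigma\cap\Sigma^s=\emptyset\quad\text{for }s\in G\setminus H.\tag{2}$$
For $s\in\mathcal I$ we can choose coordinates in which $s(u,v)=(v,u)$ and $h(u,v)=(hu,h^sv)$.

**Lemma 4.** *Let $s\in\mathcal I$.*

*(a) The size of the conjugacy class $s^H=s^G$ is an integer multiple of $a$.*

*(b) Each $m_i$ divides the integer $2a\chi$, and $m_iN\le|H|$.*

*(c) Let $p$ be a prime and $\bar H=H/O_{p'}(H)$. Let $\bar\Sigma_p\subset\bar H$ be the image of the set of elements of order $p$ in $\Sigma$. Then $\bar\Sigma_p\cap\bar\Sigma_p^s=\emptyset$.*

Parts (a) and (b) are essentially in [CF].

*Proof.* (a) By (2), $C_H(s)$ acts freely on $C$, so its order divides $g-1=|H|/a$.

(b) The group $\langle h_i\rangle$ acts freely on $\mathcal I$ by conjugation, and $\langle h_i^s\rangle$ acts freely on $C$. So $m_i$ divides $g-1-N=2a\chi$. If $t$ and $h_i^jt$ both lie in $\mathcal I$, then $t$ inverts $h_i^j$, so $h_i^j=1$ by (2). Thus the $m_i$ sets $h_i^j\mathcal I$ are disjoint.

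(c) Suppose $h,k\in\Sigma$ have order $p$ and $\bar h^s=\bar k$. Then $\langle h^s\rangle$ and $\langle k\rangle$ are Sylow subgroups of $\langle k\rangle O_{p'}(H)$. They are therefore conjugate, contradicting (2). ∎

We use standard finite group theory (see [Hu]), including the following facts.

* **(G1)** (Miller) An automorphism inverting more than $3/4$ of the elements of a finite group inverts all of them.
* **(G2)** A solvable normal subgroup that centralizes all $p$-chief factors lying inside it is $p$-nilpotent.
* **(G3)** (Hall–Higman) In a solvable group with $O_{p'}=1$, the subgroup $O_p$ contains its centralizer.
* **(G4)** (Taussky) A 2-group whose abelianization has order at most 4 has a cyclic subgroup of index at most 2.
* **(G5)** (Burnside) If the derived subgroup of a $p$-group has cyclic centre, then it is cyclic.

We write $D_4$ for the dihedral group of order 8.

## 3. Proof of Theorem 2

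Let $\chi=1$ and $q\ge1$, and suppose $K_X^2\le1$. Then $n\ge9$ and $N=a(n-2)>0$. Fix $s\in\mathcal I$. It inverts exactly $N$ elements of $H$.

Suppose $r=0$. Then $a=1/(q-1)$, and $N\le|H|$ gives $a\ge7/9$. So $a=1$ and $N=|H|-2>\frac34|H|$, contradicting (G1).

Thus $r\ge1$. By Lemma 4(b), $m_i$ divides $2a$ and $m_i\le9a/7$. Hence $m_i\le a$, that is, $m_i\Theta\le2$. This leaves the signatures $(1;2)$, $(1;3)$ and $(1;2,2)$. In particular $p_g(X)=1$.

Write $V=H^0(C,K_C)=\bigoplus V_\rho$, where the irreducible character $\rho$ of $H$ has multiplicity $\mu_\rho$. Put $\rho^*(h)=\overline{\rho(h^s)}$. Then
$$H^0(K_{C\times C})^H=\bigoplus_\rho\,(V_\rho\otimes V_{\rho^*})^H.$$
The summand indexed by $\rho$ has dimension $\mu_\rho\mu_{\rho^*}$, and $s$ exchanges it with the summand indexed by $\rho^*$. The $s$-invariants have dimension $p_g(X)=1$, so
$$\mu_\rho\mu_{\rho^*}\le1\quad\text{whenever }\rho\ne\rho^*.$$

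Since $q=1$, the Chevalley–Weil formula for $\rho\ne1$ reads $\mu_\rho=\sum\alpha$. Here $0\le\alpha<1$, and $e^{2\pi i\alpha}$ runs over the eigenvalues of all the elliptic generators in the representation $\rho$. So $\mu_\rho=0$ exactly when this representation kills all the $h_i$, and then $\rho$ is linear. It follows that $\mu_\rho=\mu_{\rho^*}$ for all nonlinear $\rho$.

This equality cannot hold for all $\rho$. Otherwise $\operatorname{tr}_V(h_1^s)=\overline{\operatorname{tr}_V(h_1)}$, and the Lefschetz formula $|\mathrm{Fix}(h)|=2-2\operatorname{Re}\operatorname{tr}_V(h)$ would give $h_1^s\in\Sigma$. So some linear $\rho$ has $\mu_\rho\ne\mu_{\rho^*}$.

If $r=1$, then $h_1\in H'$, so all nontrivial linear characters have multiplicity zero, a contradiction. Hence the signature is $(1;2,2)$, with $|H|=4n$ and $N=2n-4$.

Since $\rho\ne\rho^*$, the involution $s$ does not invert $H/H'$. So
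$$H_0=\{h\in H: hh^s\in H'\}$$
is a proper $s$-invariant subgroup containing all $N$ elements inverted by $s$. We have $N>\frac34\cdot2n\ge\frac34|H_0|$, so (G1) gives $|H_0|=2n-4$. Then $2<|H:H_0|<3$, which is absurd. ∎

## 4. Proof of Theorem 3

We combine two facts, following an idea that Eberhard [E] used for commuting probabilities.

* (P. M. Neumann [N]; see [E, §2].) Suppose a finite group $G$ has at least $\varepsilon|G|$ conjugacy classes. Then it has a normal subgroup $B$ with $|G:B|$ and $|B'|$ bounded in terms of $\varepsilon$.
* ([E, §4].) For $\xi>0$ and $k\ge1$, the sums of at most $k$ unit fractions that are less than $\xi$ are bounded away from $\xi$.

By (1),
$$\chi=\frac{|H|}{2a}\Big(\frac1a-\frac N{|H|}\Big),\tag{3}$$
and $a\le84$ by Hurwitz's bound. We show that $|H|$ and $n$ are at most constant multiples of $\chi$.

If $N/|H|\le1/(2a)$, then $n\le4\chi$ and $|H|\le84^2n$, as required.

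Otherwise $a>1/2$, so $\Theta<4$, and Lemma 4(b) gives $m_i<168$. Only finitely many signatures satisfy these bounds, so we may fix one.

Let $k(G)$ be the number of conjugacy classes of $G$. The Frobenius–Schur formula gives
$$N\le\sum_{\rho\in\mathrm{Irr}(G)}\rho(1)\le\sqrt{k(G)|G|}.$$
Hence $k(G)\ge|G|/336^2$. Take $B$ from Neumann's theorem. Since the signature is fixed, $G$ and $B$ have boundedly many generators. Each generator of $B$ has at most $|B'|$ conjugates in $B$. So $A=Z(B)\cap H$ is an abelian normal subgroup of bounded index in $G$.

For $s\in\mathcal I$ we have $\mathcal I\cap sA=sA_s$, where $A_s=\{u\in A:u^s=u^{-1}\}$ is a subgroup. Thus $N/|H|$ is a sum of boundedly many unit fractions $1/|H:A_s|$. This sum is less than $1/a$ because $\chi>0$, so it is bounded away from $1/a$. Now (3) bounds $|H|/\chi$, and $n=|H|/a^2<4|H|$.

Both inequalities of the theorem follow from (1). For fixed $\chi$, the numbers $|G|$ and $g-1=\sqrt{n|H|}$ are bounded. So there are finitely many choices of groups, signature and generating vector, and hence finitely many families.

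For the last assertion, let $C$ be an étale cyclic cover of degree $d$ of a genus 2 curve, and let $G$ be dihedral of order $2d$. Then $a=1$ and $n=N=d$. So $\chi=0$ and $K_X^2=-d$, with $d$ arbitrary. ∎

## 5. Theorem 1: the cases to be excluded

Let $p_g=q=0$ and $K_X^2>0$, and suppose $|H|>2000$ or $|H|=1024$. The case $K_X^2=8$ is settled in [BCG, F1], so
$$3\le n\le9,\qquad |H|=a^2n,\qquad N=a(n-2)>0.$$

Since $2a$ is an integer, $a\ge15$. Hence $\Theta<1/6$, and the signature is $(2,3,m)$, $(2,4,m)$, $(2,5,m)$ or $(3,3,m)$, where we omit the genus $0$. The condition $m\mid2a$ becomes, respectively,
$$(m-6)\mid24,\qquad(m-4)\mid16,\qquad(3m-10)\mid40,\qquad(m-3)\mid12.$$
If $a=15$, then $n=9$ and $|H|=2025$ is odd. Thirteen signatures remain. We list them with $a$ as a subscript.

| Section | Signatures |
|---|---|
| §6 | $(2,3,7)_{84},\ (2,3,14)_{21},\ (2,4,5)_{40},\ (2,5,5)_{20},\ (2,3,10)_{30},\ (3,3,5)_{15}$ |
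| §7 | $(2,3,9)_{36},\ (2,3,18)_{18},\ (2,3,8)_{48},\ (3,3,4)_{24},\ (2,3,12)_{24},\ (2,4,6)_{24}$ |
| §8 | $(2,4,8)_{16}$ |

For $(2,3,14)$ the number $n$ is even. For $(3,3,5)$ we have $n=9$, and for $(2,4,8)$ we have $n\in\{4,8,9\}$.

The group $H$ is a quotient of the triangle group
$$\Delta=\Delta(m_1,m_2,m_3)=\langle x,y,z\mid x^{m_1}=y^{m_2}=z^{m_3}=xyz=1\rangle.$$
We also write $x,y,z$ for their images in quotients.

By the list of simple groups of order at most 63504 [At], every nonabelian composition factor of $H$ is one of
$$A_5,\quad A_6,\quad L_2(7),\quad L_2(8),\quad A_7,\quad U_3(3).\tag{4}$$
The order of $H$ allows the last two only for $(2,3,7)$. None of these groups has order divisible by 25 or 49, and their outer automorphism groups have order at most 4. The facts used below about their conjugacy classes can be read from [At].

## 6. Signatures involving 5 or 7

Let $p\in\{5,7\}$ be the prime dividing $m_3$. It divides $a$ exactly once.

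### 6.1. The case $n=p$

*Signature $(2,3,10)$.* A Sylow 2-subgroup of $H$ has order 4, and $x,x^s$ are nonconjugate involutions. So this subgroup is $\mathbb Z_2^2$ and is central in its normalizer. By Burnside's transfer theorem it is a quotient of $H$. But $\Delta^{\rm ab}=\mathbb Z_2$.

*Signatures $(2,5,5)$ and $(2,4,5)$.* Here $H$ is a $\{2,5\}$-group, so it is solvable. Let $H_0$ be $H$ or $H'$ respectively. It has signature $(2,5,5)$, abelianization $\mathbb Z_5$, and Sylow 5-subgroups of order 125. Its 5-chief factors therefore have order at most 25.

The group $H_0$ is generated by two elements of order 5, and two noncommuting elements of order 5 in $GL_2(5)$ generate the nonsolvable group $SL_2(5)$. So all 5-chief factors are central, and $H_0$ is 5-nilpotent. It then has a quotient of order 125, contradicting $H_0^{\rm ab}=\mathbb Z_5$.

*Signature $(2,3,7)$.* Here $H$ is perfect of order $2^43^27^3$. So $H/R\cong L_2(7)$ or $L_2(8)$ for a solvable normal subgroup $R$. On a 7-chief factor inside $R$, the group $H$ acts through $SL_d(7)$ with $d\le2$. There $x$ is scalar, so the image of $H$ is abelian, hence trivial.

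Thus $R$ is 7-nilpotent, and some quotient of $H$ is a perfect central extension of $H/R$ by $\mathbb Z_7$. This is impossible, because $H/R$ has cyclic Sylow 7-subgroups.

### 6.2. The case $n\ne p$

Now the Sylow $p$-subgroups have order $p^2$. Let $F$ be the generalized Fitting subgroup of $\bar H=H/O_{p'}(H)$. By (4), $F$ is the direct product of $O_p(\bar H)$ and nonabelian simple groups of order divisible by $p$.

The group $Q=\bar H/F$ embeds in $\operatorname{Out}(F)$. Hence $p^2$ divides $|F|$, and $F$ is one of
$$\mathbb Z_p^2,\qquad\mathbb Z_p\times T,\qquad T_1\times T_2,$$
with $T,T_1,T_2$ nonabelian simple.

The order of $Q$ is prime to $p$. So $Q$ is trivial for $(2,3,7)$ and $(2,5,5)$. It is a quotient of $\mathbb Z_2$ for $(2,4,5)$, of $\mathbb Z_3$ for $(3,3,5)$, and of $S_3$ for $(2,3,2p)$. The preimage $\Delta_F$ of $F$ in $\Delta$ is therefore $\Delta$ or one of $\Delta(2,5,5)$, $\Delta(3,3,p)$, $\Delta(p,p,p)$.

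Among these groups, only $\Delta(2,5,5)$ and $\Delta(p,p,p)$ map onto $\mathbb Z_p$. Their abelianizations are $\mathbb Z_5$ and $\mathbb Z_p^2$. In the second case $Q=S_3$, or $Q=\mathbb Z_3$ and $p=5$, and $Q$ acts irreducibly on $\mathbb Z_p^2$.

Let $s\in\mathcal I$.

**Case $F=\mathbb Z_p^2$.** Then $\Delta_F=\Delta(p,p,p)$, and $\bar\Sigma_p$ consists of the nonzero vectors of three lines. If $Q=S_3$, these are the fixed lines of the involutions of $Q$, so $s$ permutes them. This contradicts Lemma 4(c).

If $Q=\mathbb Z_3$, these three lines and their images under $s$ exhaust the six lines of $\mathbb F_5^2$. Then $s$ stabilizes no line, which is impossible since $s^2=1$.

**Case $F=\mathbb Z_p\times T$.** Then $\Delta_F=\Delta(2,5,5)$, so $a\in\{20,40\}$, $T\in\{A_5,A_6\}$ and $3\mid n$. In particular $3\nmid N$.

The two generators of order 5 have images $(t,c_1),(t^{-1},c_2)\in\bar\Sigma_5$. Here $c_1,c_2$ have order 5 and $c_1c_2$ has order 2. The group $T$ has two classes of elements of order 5, each closed under inversion, and $t^s=t^{\pm1}$. So Lemma 4(c) forces every $s\in\mathcal I$ to exchange these classes, and forces $c_1$ and $c_2$ to be conjugate in $T$.

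If $T=A_5$, embed it in $SO(3)$ so that $c_1,c_2$ are rotations through $72^\circ$. Their product has angle at most $144^\circ$, so it is not an involution.

If $T=A_6$, the involutions of $\operatorname{Aut}(A_6)$ exchanging the two classes are the odd involutions of $S_6$. They form two $A_6$-orbits of size 15. Hence $15\mid N$, a contradiction.

**Case $F=T_1\times T_2$.** The order of $H$ forces $F=T^2$, with $T=A_5$, or with $T=L_2(7)$ and signature $(2,3,7)$. Then $Q$ is a 2-group. So $A_5^2$ is a quotient of $\Delta(2,5,5)$ or $\Delta(3,3,5)$, or $L_2(7)^2$ is a quotient of $\Delta(2,3,7)$.

By the class multiplication formula, the number of triples in $T$ with these orders and product 1 is 120, 120 and 336 respectively. In each case this equals $|\operatorname{Aut}T|$. So the triangle group has at most one normal subgroup with quotient $T$, and it cannot map onto $T^2$.

## 7. The remaining signatures involving 3

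Here $a\le48$, and $a$ is divisible only by the primes 2 and 3.

### 7.1. The group $H$ is solvable

Suppose not. Then $n\in\{5,7\}$, and $H$ has exactly one nonabelian composition factor $T$, whose order is divisible by $n$. It is a chief factor of $G$, so we get a homomorphism $G\to\operatorname{Aut}T$. Let $Q$ be the image of $H$.

Suppose first that all of $\mathcal I$ acts trivially on $T$. Then $\mathcal I$ lies in one coset of $\ker(H\to Q)$, so
$$|Q|\le\frac{|H|}N=\frac{an}{n-2}\le80.$$
Thus $Q=A_5$. But then $x,y,z$ have order at most 3 in $Q$, which makes $Q$ solvable.

So some $s\in\mathcal I$ acts nontrivially on $T$. By Lemma 4(a), $|s^H|=ad$ with $1\le d\le n-2$. This is prime to $n$, so $s$ centralizes an element of order $n$ in $T$. Such elements are self-centralizing in the automorphism groups of $A_5$, $L_2(7)$ and $L_2(8)$. Hence $T=A_6$ and $n=5$.

The group $\operatorname{Aut}(A_6)$ has no element of order 9, and $\Delta(2,3,6)$ is solvable. This excludes $(2,3,9)$ and $(2,3,18)$.

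For the other four signatures the Sylow 3-subgroups of $H$ have order 9, so $Q=H/O_{3'}(H)$. By Lemma 4(c), $Q$ does not fuse the two classes of elements of order 3 in $A_6$, and $\bar\Sigma_3$ is one of these classes. So $Q\le S_6$, and after applying an automorphism we may assume that $\bar\Sigma_3$ consists of 3-cycles.

Let $\operatorname{ind}$ denote 6 minus the number of cycles of a permutation. The Riemann–Hurwitz formula requires
$$\operatorname{ind}x+\operatorname{ind}y+\operatorname{ind}z\ge10.$$
No generator is a 6-cycle. For $(2,3,8)$, $(2,3,12)$ and $(3,3,4)$ the sum is therefore at most $3+2+4=9$.

For $(2,4,6)$ the sum is at most $3+4+3$. Equality forces $x$ and $y$ to have no fixed points, and $z=(123)(45)$ after relabelling. Since $y^{-1}=zx$ has no fixed point, $x$ does not transpose two of $1,2,3$. So $x$ exchanges $\{1,2,3\}$ and $\{4,5,6\}$. Then $Q$ is imprimitive, a contradiction.

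### 7.2. Signatures $(2,3,9)$ and $(2,3,18)$

Every 2-chief factor of $H$ has order at most $2^5$. For $(2,3,18)$ this is clear from $|H|=324n$. For $(2,3,9)$ it follows from $|H|=1296n$, because solvability gives $H/H''=\Delta/\Delta''=A_4$.

The group $GL_5(2)$ has no element of order 9. So the subgroup of order 3 in $\langle z\rangle$ centralizes all 2-chief factors. Its normal closure is 2-nilpotent by (G2), and hence has odd order.

Thus $\bar H=H/O_{2'}(H)$ is a quotient of the Euclidean group $\Delta(2,3,6)=\mathbb Z[\omega]\rtimes\mathbb Z_6$, where $\omega=e^{2\pi i/3}$. The subgroup $\bar H'$ is the image of the translations.

Let $s\in\mathcal I$. If $x\notin\bar H'$, the signature is $(2,3,18)$, and $x^s\in x\bar H'$ because $\bar H/\bar H'$ is cyclic. So $x^s$ is the image of a half-turn. It is therefore conjugate in $\bar H$ to $x$ or to $z^3=z^9$.

If $x\in\bar H'$, then $x$ both inverts and centralizes $\bar H'$. So $\bar H'=\mathbb Z[\omega]/(2)$, whose three involutions are conjugate in $\bar H$.

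Both possibilities contradict Lemma 4(c).

### 7.3. Signatures $(2,3,8)$, $(3,3,4)$, $(2,3,12)$ and $(2,4,6)$

Here 3 divides $a$ exactly once. Let $\Delta_0$ be the subgroup of $\Delta$ generated by its elements of order 3. The presentations give the following table.

| $\Delta$ | $(2,3,8)$ | $(3,3,4)$ | $(2,3,12)$ | $(2,4,6)$ |
|---|---|---|---|---|
| $\Delta/\Delta_0$ | $\mathbb Z_2$ | $1$ | $\mathbb Z_2$ | $D_4$ |
| signature of $\Delta_0$ | $(3,3,4)$ | $(3,3,4)$ | $(3,3,6)$ | $(3,3,3,3)$ |
| $\Delta_0^{\rm ab}$ | $\mathbb Z_3$ | $\mathbb Z_3$ | $\mathbb Z_3^2$ | $\mathbb Z_3^3$ |

Bars denote quotients by $O_{3'}(H)$. Put $P=O_3(\bar H)$ and $L=\langle\bar\Sigma_3\rangle$. Then $L$ is the image of $\Delta_0$. It equals $O^2(\bar H)$, so it is normal in $\bar G$.

Suppose $3\nmid n$. By (G3) and Lemma 4(c), $P\cong\mathbb F_3^2$ is the Sylow 3-subgroup of $\bar H$. Any $s\in\mathcal I$ stabilizes at least two of its four lines, so $\bar\Sigma_3$ lies in a single line. Then $|L|=3$, contradicting $P\le L$.

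So $3\mid n$. Now $\bar G$ is a $\{2,3\}$-group whose Sylow 3-subgroups have order 27 or 81. Since $9\nmid N$, we can choose $s\in\mathcal I$ with $9\nmid|s^G|$.

**Lemma 5.** *We have $L=V\times L_1$, where $V$ and $L_1$ are normal in $\bar G$ and $V$ is a nontrivial elementary abelian 3-group with $|V|\ne27$.*

*Proof.* If $s$ centralized $P$, then $C_{\bar G}(P)=Z(P)\times\langle s\rangle$ by (G3). So $s$ would be central in $\bar G$, contradicting Lemma 4(c). Since
$$|s^{\bar G}|=|P:C_P(s)|\cdot|(sP)^{\bar G/P}|,$$
we conclude that $|P:C_P(s)|=3$ and that $sP$ centralizes a Sylow 3-subgroup of $\bar G/P$. Applying (G3) to $(\bar G/P)/O_2(\bar G/P)$ gives $sP\in O_2(\bar G/P)$.

The involution $s$ inverts exactly three elements $1,t,t^{-1}$ of $P$. The 3-group $C_P(s)$ permutes them, so it centralizes $t$. Hence $P=C_P(s)\times\langle t\rangle$ and $t\in Z(P)$.

Let $S$ be a Sylow 2-subgroup of $O_{3,2}(\bar G)$ containing $s$. By the Frattini argument, $\bar G=PN_{\bar G}(S)$. Let $W\le S$ and $V\le Z(P)$ be generated by the $N_{\bar G}(S)$-conjugates of $s$ and of $t$ respectively. Then $V$ is elementary abelian and normal in $\bar G$, and $V=[P,W]=[V,W]$. Coprime action gives $P=VC_P(W)$ and $C_V(W)=1$. Therefore $N_{\bar G}(W)$ is a complement to $V$ in $\bar G$.

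A nonzero $\bar G$-submodule of $V$ is not centralized by $W$, hence not by $s$, so it contains $t$. Thus $V$ is irreducible. Let $\Gamma\le GL(V)$ be the image of $\bar G$. In $\Gamma$, the element $s$ is a reflection centralizing a Sylow 3-subgroup. We consider each possible dimension.

* If $\dim V\le2$, the centralizer of a reflection is a 2-group. So $\Gamma$ is a 2-group.
* If $\dim V=4$, then $V$ is a Sylow subgroup of $\bar G$. So again $\Gamma$ is a 2-group.
* If $\dim V=3$, the image of $W$ is a normal 2-subgroup of $\Gamma$ and stabilizes one of the 13 lines. It is not scalar, so by Clifford's theorem it has three distinct eigenlines. A Sylow 3-subgroup of $\Gamma$ permutes these transitively. But $s$ acts as $-1$ on exactly one of them, so this case does not occur.

Hence $L=O^2(\bar H)$ centralizes $V$. Take $L_1=L\cap N_{\bar G}(W)$. ∎

By the table, $|V|\le9$. So $L_1\ne1$, and $L/L'=V\times L_1/L_1'$ has two nontrivial factors. This excludes $(2,3,8)$ and $(3,3,4)$.

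*Signature $(2,3,12)$.* Here $|V|=|L_1/L_1'|=3$, so the Sylow 3-subgroups of $L_1'$ have order 3 or 9. A 3-group with cyclic abelianization is cyclic, so $L_1'$ has no quotient of order 3. By (G2), $L_1'$ acts nontrivially on a 3-chief factor of $\bar H$ of order at most 9.

On this factor $L$ induces a nonabelian subgroup of $GL_2(3)$ generated by elements of order 3, namely $SL_2(3)$. But $GL_2(3)$ has no element of order 12. So the image of $\bar H$ is a quotient of $\Delta(2,3,4)=S_4$ or of the metabelian group $\Delta(2,3,6)$. No such quotient contains $SL_2(3)$.

*Signature $(2,4,6)$.* The group $D_4$ acts on
$$\Delta_0^{\rm ab}=\mathbb F_3^4/\langle(1,1,1,1)\rangle$$
by permuting the coordinates as the vertices of a square. This module is $V_1\oplus V_2$, where $V_1$ is a line and $V_2$ is the faithful irreducible plane. The central involution of $D_4$ acts as $(1,-1)$. Since $L/L'$ is decomposable, it equals $V_1\oplus V_2$.

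The involution $s$ preserves $V_1$ and $V_2$ and normalizes $D_4<GL_2(3)$. The normalizer is semidihedral of order 16, and all its involutions lie in $D_4$. So $s$ acts on $L/L'$ as $(\pm1,d)$ with $d\in D_4$. Using the central involution, we see that $s$ acts as plus or minus an element of $\bar H$. For $h=z^2$, it follows that $h^s$ is conjugate to $h^{\pm1}$ modulo $L'$.

Now $9\nmid|L'|$ and $O_2(L')=1$. The group $L$ centralizes $O_3(L')$, because it has no quotient of order 2. So $|L'|\le3$ by (G3). If $L'\ne1$, then $h$ is not central in $L$, since its $\bar H$-conjugates generate $L$. In either case all elements of $hL'$ are conjugate to $h$. Thus $h^s\in\bar\Sigma_3$, contradicting Lemma 4(c).

## 8. The signature $(2,4,8)$

### 8.1. The case $n=9$

Here $|H|=2^83^2$ and $N=112$. Put $E=O^2(H)$, $U=O^3(E)$ and $M=E/U\ne1$.

Neither $\mathbb Z_3$ nor $S_3$ is a quotient of $\Delta$. So $M$ has no $H$-invariant subgroup of index 3. Hence $M\cong\mathbb F_3^2$, and $H$ acts irreducibly on it through a 2-group of order at least 4. In particular $U$ is a 2-group of order at most 64.

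Suppose $U=1$. By Lemma 4(c), $G/E$ and $C/E$ define a regular semi-isogenous mixed surface with the same signature and with $n=1$. This contradicts (1), which gives $n\ge2\chi\ge2$.

So $\bar U=U/\Phi(U)\ne1$. The group $M$ fixes no nonzero vector of $\bar U$, because $E$ has no quotient of order 2. Thus $\bar U$ is a sum of two-dimensional irreducible $\mathbb F_2M$-modules, each determined by its kernel, a line of $M$. The $H$-orbits on these lines have even length, and $\dim\bar U\le6$. So there are exactly two summands, they are nonisomorphic, and $E/\Phi(U)\cong A_4\times A_4$.

Since $3\nmid N$, some $s\in\mathcal I$ centralizes a Sylow 3-subgroup of $H$. It acts on $\bar U$ through $\mathbb F_4^\times\times\mathbb F_4^\times$, hence trivially. So $s$ and all its conjugates centralize $E/\Phi(U)$.

But $H$ induces at least $144\cdot4$ automorphisms on this section. Hence $|s^H|\le2304/576=4<a$, contradicting Lemma 4(a).

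### 8.2. The cases $n=4$ and $n=8$

Now $|H|=2^{10}$ or $2^{11}$. Put $h=z^4$ and fix $s\in\mathcal I$. By (2), $h^s$ is not conjugate to $h$ in $H$.

**Step 1: a subgroup of signature $(1;2)$.**

If $|H/H'|\le4$, then by (G4) one of $x,y,z$ generates a subgroup of index at most 2, so $|H|\le16$. Hence
$$H/H'=\Delta^{\rm ab}=\langle x\rangle\times\langle y\rangle\cong\mathbb Z_2\times\mathbb Z_4.$$
Let $J$ be the kernel of the character $\lambda$ with $\lambda(x)=-1$ and $\lambda(y)=\lambda(z)=i$. Then $|J|\le2^9$, and $J$ has signature $(1;2)$ with elliptic generator $h$. So $J'$ is generated by the $J$-conjugates of $h$.

The group $H/J'$ is a quotient of $\Delta(2,4,4)=\mathbb Z[i]\rtimes\langle i\rangle$, where $z$ is a quarter-turn about 0. The translations map onto $J/J'=\mathbb Z[i]/(1+i)^k$ for some $k$. If $k\le2$, then $J'$ is cyclic by (G4) and is generated by involutions, so $|J|\le8$. Therefore
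$$k\ge3,\qquad|J'|\le2^{9-k}\le64.\tag{5}$$

The involution $x^s$ lies outside $\Phi(H)$, so it lies in $xH'$ or in $xy^2H'=J\setminus H'$. Elements of $J\setminus H'$ map to units of $\mathbb Z[i]/(1+i)^k$, which have additive order at least 4. So $x^s\in xH'$. It follows that $\lambda^s=\lambda^{\pm1}$ and $J^s=J$. In particular the $J$-conjugates of $h^s$ also generate $J'$.

**Step 2: a representation separating $h$ from $h^s$.**

Descend a chief series of $J$ from $J'$, and take the first quotient in which $h$ and $h^s$ are not conjugate. In it, $h^s$ is conjugate to $hc$ for a central involution $c$ in the image of $J'$. An irreducible representation $\sigma$ of this quotient separating the two classes has $\sigma(c)=-1$ and
$$\operatorname{tr}\sigma(h^s)=-\operatorname{tr}\sigma(h)\ne0.$$

Both $\sigma(h)$ and $\sigma(h^s)$ are nontrivial and have determinant 1. So their $(-1)$-eigenspaces have distinct positive even dimensions, with sum $\dim\sigma$. Also $\sigma\not\cong\sigma^s$, so $2(\dim\sigma)^2<512$. As $\dim\sigma$ is a power of 2, it equals 8. Replacing $\sigma$ by $\sigma^s$ if necessary, we have
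$$\operatorname{tr}\sigma(h)=4,\qquad\operatorname{tr}\sigma(h^s)=-4.\tag{6}$$

**Step 3: $\sigma(J')$ is abelian.**

The translations permute the homogeneous components of $\sigma|_{J'}$ transitively. Index these components as $U_t$, with $t\in\mathbb Z[i]/\Lambda$ for a sublattice $\Lambda$. Since the $(-1)$-eigenspace of $\sigma(h)$ is a plane, there are two cases.

*Case (i): $h$ acts nontrivially on just one component $U_0$.* The stabilizer $J_0$ of $U_0$ has signature $(1;2,\dots,2)$. Its elliptic generators are conjugates of $h$, one for each coset of $J_0$, and only one of them acts nontrivially on $U_0$. The product relation among the generators of $J_0$ then shows that $h$ acts on $U_0$ as a commutator of elements of $J_0$.

So the image of $J'$ in $GL(U_0)$ is the derived subgroup of the image of $J_0$. Its centre is cyclic, by homogeneity. By (G5) it is cyclic, and hence scalar. Therefore $\dim U_0=2$, and $\Lambda$ has index 4.

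*Case (ii): $h$ acts as a reflection on each of two components $U_0,U_e$.* Then each component is irreducible, and $J'$ acts on it as a 2-group generated by reflections. This action is monomial, and the associated transitive permutation 2-group is generated by transpositions. Hence $\dim U_0\le2$.

Suppose $\dim U_0=2$, so that there are four components. If $2e\in\Lambda$, then $\sigma(J')$ is a direct product of two groups, each with two inequivalent irreducible representations of degree 2. Its order is at least $16^2$, contradicting (5).

If $2e\notin\Lambda$, the conjugates of $h$ acting nontrivially on $U_0$ are supported on $U_0\oplus U_e$ or on $U_{-e}\oplus U_0$. If those of the first kind commuted with those of the second kind, all would have the same eigenlines in $U_0$, contradicting irreducibility. So some nontrivial element of $\sigma(J'')$ is supported on $U_0$ alone. Its conjugates show that $J''$ is noncyclic of order at least 16. But then $|J':J''|\le4$, contradicting (G4).

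So in case (ii) the components are lines, and $\Lambda$ has index 8. Also $2e\notin\Lambda$, since otherwise $U_0$ and $U_e$ would afford the same character.

**Step 4: the lattice $\Lambda$.**

For $t\in\mathbb Z[i]$, let $h_t\in J'/J''$ be the conjugate of $h$ by the translation $t$. These elements generate $J'/J''$. Identify a linear character $\psi$ of $J'$ with the set $\{t:\psi(h_t)=-1\}$.

These sets form an $\mathbb F_2$-vector space $\mathcal C$ under symmetric difference. It is invariant under translations and under multiplication by $i$. By (5), $\dim\mathcal C\le9-k\le6$.

In case (ii), $\mathcal C$ contains $A=\Lambda\cup(e+\Lambda)$. The translates of $A$ span a space of dimension $8-8/\operatorname{ord}(e)\ge6$, where the order is taken modulo $\Lambda$. So $k=3$, $\Lambda$ is the ideal $(1+i)^3$, and $e$ is a unit modulo $\Lambda$. Then $e$ and $ie$ generate $\mathbb Z[i]/\Lambda$ additively, so the translates of $A$ and $iA$ span all even subsets of this group of order 8. They form a space of dimension 7, a contradiction.

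So case (i) holds. The constituents of $\sigma|_{J'}$ correspond to the four cosets of $\Lambda$. If $\Lambda+i\Lambda=\mathbb Z[i]$, the cosets of $\Lambda$ and $i\Lambda$ again span a space of dimension 7. Hence $\Lambda$ is contained in the ideal $(1+i)$, with index 2.

**Step 5: conclusion.**

For any $t$, the four points $i^jt$ are congruent modulo $1+i$, and
$$\sum_{j=0}^3(i^jt-t)=-4t\in\Lambda.$$
So each coset of $\Lambda$ contains an even number of these points, counted with multiplicity. Since the $h_t$ generate $J'/J''$, this gives
$$\sigma\Big(\prod_{j=0}^3z^juz^{-j}\Big)=1\quad\text{for all }u\in J'.\tag{7}$$

Since $\lambda(z^s)=\pm i$, the element $z^s$ is a quarter-turn modulo $J'$. So it is $J$-conjugate to $uy^{\pm1}$ or to $uz^{\pm1}$ for some $u\in J'$.

In the first case $h^s$ is conjugate to $(uy^{\pm1})^4$. This element lies in $[J',H]$, because $J'/[J',H]$ has order 2. That is impossible, since the conjugates of $h^s$ generate $J'$.

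In the second case (7) and Step 3 give $\sigma((uz^{\pm1})^4)=\sigma(h)$. So $\operatorname{tr}\sigma(h^s)=4$, contradicting (6).

All thirteen signatures are excluded, and Theorem 1 is proved. ∎
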